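# Generative AI and Copyright: When Exactly Is Generous Fair Use Optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Should AI companies pay for the content on which they train? In the model of Yang and Zhang (2025), a zero royalty (generous fair use) maximizes welfare when pre-existing data are infinite. We give a closed-form necessary and sufficient condition for it to be globally optimal at every finite data stock. The condition applies whenever the initial AI model keeps all creators active without displacing the most skilled, and it covers every weighting of consumer surplus against creator income. It yields a sharp level of AI-copyrightability above which a small royalty benefits consumers, creators and AI development at once. For all parameter values and general skill distributions, we also find the royalty that maximizes model quality, and we determine exactly when the infinite-data welfare result extends to large finite stocks. Contrary to the abundant-versus-scarce intuition, no single data threshold separates the two policies in general.

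**Keywords:** generative AI, copyright, fair use, training data, creator economy

## 1. Introduction

Generative AI relies on creators twice: they supply its training data, and they are its customers. Copyright law bears on both roles. The fair use standard sets the payment for training content, and AI-copyrightability sets how much a creator earns from content made with AI. A royalty attracts human content, but the AI company must recover it through usage prices, which deters adoption.

Yang and Zhang (2025), henceforth YZ, capture this tradeoff in a two-period model. With infinite pre-existing data and uniformly distributed skills, they prove that generous fair use maximizes model quality, creator income and welfare (their Proposition 7). With no pre-existing data, they prove that a royalty weakly raises model quality if the initial model is good enough, and that a prohibitive royalty stops model improvement (their Propositions 10 and 11). Their findings that a moderate royalty can raise welfare, and that generous fair use is preferred only under weak AI-copyrightability, are numerical. They do not analyze policy at intermediate data stocks.

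We work in the same model and allow any data stock. Our main result, Proposition 3, reduces the global optimality of generous fair use to one explicit inequality. It applies when all creators are initially active and the most skilled have not been displaced, a range that contains the YZ baseline. The regulator's problem need not be concave, and a royalty can lead to rationing. We prove that a first-order test is nevertheless exact.

Three further findings follow from our analysis.

1. In this range, generous fair use is never optimal at a finite stock once AI-copyrightability reaches an explicit cutoff. The cutoff is sharp (Corollary 1).
2. For all parameter values, we identify the royalty that maximizes AI development (Proposition 2). We also give a necessary and sufficient condition for generous fair use to maximize welfare at all large finite stocks (Proposition 5). The condition can fail.
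3. As the stock grows, the welfare-maximizing policy can switch between zero and positive royalties three times (Example 1).

We also strengthen the infinite-data results themselves (Proposition 1). Our closed-form welfare tests at a given finite stock do not cover every parameter value. Example 2 shows that no test based on the learning curve near the available stock can do so.

## 2. Related Literature

The model is due to YZ. So are the double-threshold creation policy and the insight that royalties sustain the supply of training data. Our contribution is to determine when this supply effect outweighs its costs.

Several papers compare rights over training data in other models. Gans (2026) studies copyright and fair use when negotiation is costly. Dai et al. (2026) show that both free use and individual property rights give weak creative incentives, and they propose a data intermediary. Achim (2026) compares individual input rights, collective input rights and output protection. Chaimanowong (2026) studies compensation on a content platform. Luo et al. (2026) find that compensation can raise total surplus while lowering consumer surplus. To our knowledge, none of these papers characterizes the optimality of a zero royalty in the YZ model.

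Methodologically, the company's first-order condition in Lemma 1 is the public-good condition of Samuelson (1954), and existence of equilibrium follows from Tarski (1955).

## 3. Model

### 3.1. Regulator

The regulator sets a royalty $f\ge0$ per unit of training data and a level of AI-copyrightability $\phi\in(0,1]$. Generous fair use means $f=0$.

Let $s$ be consumer surplus and $U$ be creator income, each summed over two periods. Income includes royalties on pre-existing data. We consider AI development, measured by Period-2 model quality $X_2$, and the objectives
$$J_\theta=s+\theta U,\qquad \theta\ge0 .$$
The AI company breaks even in equilibrium, so $J_0$ is consumer surplus and $J_1$ is social welfare.

### 3.2. Content Creators

Creators have mass $1$ in Period 1 and mass $M\ge1$ in Period 2. Skill $x\in[0,1]$ has distribution $F$. A high-quality work is worth $1$ to consumers, and any other work is worth $0$. Each creator has three options.

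- **No creation** pays $0$.
- **Human creation** costs $c_H$ and is of high quality with probability $x$. The creator captures a share $\beta$ of its value.
- **AI creation** with a model of quality $X$ costs $c_A$ plus a usage price. It is of high quality with probability $x_A=\lambda X+(1-\lambda)x$. The creator captures a share $\phi\beta$.

Consumers keep the remaining value.

**Assumption 1.** $0\le c_A<c_H<\beta<1$ and $0<\lambda<1$. The density of $F$ on $[0,1]$ is bounded above and away from zero.

YZ take $F$ to be uniform. Throughout, we write
$$a=\phi\beta,\qquad \delta=c_H-c_A,\qquad B=\beta-(1-\lambda)a .$$

### 3.3. AI Company

In Period 1, a model of quality $X_1\in[0,1)$ is offered free. The data stock $S$ then consists of $Q_0$ pre-existing units and the high-quality human works of Period 1. The company buys $Q\le S$ units, drawn at random, and pays $fQ$. It obtains quality $X_2=g(Q)$ and sets a Period-2 price $p\ge0$. Under competition, it maximizes the value $a\lambda X_2-p$ offered to users, subject to nonnegative profit.

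**Assumption 2.** The learning curve $g$ is continuously differentiable, increasing and strictly concave on $[0,\infty)$, with $g(0)=X_1$ and $g(\infty)=1$.

The curve $g$ is the inverse of YZ's data requirement function, with differentiability and strictness added. Their numerical specification is $g(Q)=1-(1-X_1)e^{-kQ}$.

## 4. Equilibrium Analysis

In this section $Q_0$ is finite.

### 4.1. Content Creation

Period-2 creators behave as if they were offered a free model of quality $Y=X_2-p/(a\lambda)$. Comparing payoffs shows that AI users are those with $\ell(Y)\le x\le t(Y)$, where
$$\ell(Y)=\frac{c_A-a\lambda Y}{(1-\lambda)a},\qquad t(Y)=\frac{\delta+a\lambda Y}{B}.$$
Their share $D(Y)=[F(t(Y))-F(\ell(Y))]^+$ is continuous and nondecreasing. Following YZ, define
$$X_A=\frac{c_A-(1-\lambda)\phi c_H}{a\lambda},\qquad X_N=\frac{c_A}{a\lambda},\qquad X_H=\frac{B-\delta}{a\lambda}.$$
AI has users if and only if $Y>X_A$. Every creator is active when $Y\ge X_N$, and human creation vanishes when $Y\ge X_H$. We have $X_A<\min(X_N,X_H)$, and $D(Y)=1$ if and only if $Y\ge\hat X:=\max(X_N,X_H)$.

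In Period 1, let $\tau$ be the expected royalty per high-quality human work. Human creators are those with $x\ge h(\tau)$, and the data stock is $S(\tau)$, where
$$h(\tau)=\max\Big\{\frac{c_H}{\beta+\tau},\ \frac{\delta+a\lambda X_1}{B+\tau}\Big\},\qquad S(\tau)=Q_0+\int_{\min\{1,h(\tau)\}}^1x\,dF(x).$$

### 4.2. Price Setting and AI Model Improvement

Given a stock $S$, the company solves
$$\max Y\quad\text{s.t.}\quad 0\le Q\le S,\quad Y\le g(Q),\quad Ma\lambda D(Y)\,[g(Q)-Y]\ge fQ. \tag{1}$$
Let $y(Q)=g(Q)-Qg'(Q)$, which is strictly increasing, and define
$$R(Q)=Ma\lambda\max_{y(Q)\le Y\le g(Q)}D(Y)\,[g(Q)-Y].$$
This is the highest revenue obtainable from quality $g(Q)$ when the price is capped at $a\lambda Qg'(Q)$. It is continuous and satisfies $R(Q)\le Ma\lambda Qg'(Q)$.

**Lemma 1.** *The company earns zero profit, offers $Y\ge X_1$, and buys*
$$Q^*(S)=\max\{Q\in[0,S]: fQ\le R(Q)\}.$$

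The formula holds even when (1) has several local optima.

### 4.3. Equilibrium Royalties

An equilibrium consists of $\tau\in[0,f]$ and a solution of (1) at $S=S(\tau)$ such that
$$\tau S(\tau)=fQ. \tag{2}$$
Under generous fair use, $\tau=p=0$ and all data are used. We denote that outcome by $h_G=h(0)$, $S_G=S(0)$ and $X_G=g(S_G)$, and we set
$$m=M\lambda g'(S_G).$$

**Lemma 2.** *An equilibrium exists for every $f$. If $X_G>X_A$, then every sufficiently small $f>0$ has an equilibrium with $\tau=f$ and $Q=S(f)$, in which $p\to0$ as $f\to0$. This equilibrium is unique if $S_G>0$.*

Holding $\phi$ fixed, we call generous fair use *optimal* for an objective if no equilibrium under any $f>0$ does better. We say that *small royalties raise* an objective if, for all small $f>0$, the equilibrium of Lemma 2 does strictly better.

## 5. Impact of Copyright Policies

### 5.1. Copyright Policy in the Data Abundant Regime

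As in YZ, $Q_0=\infty$ means that $\tau=0$ for every $f$, and that $f=0$ yields $X_2=1$ and $p=0$.

**Proposition 1.** *Let $Q_0=\infty$.*

*(i) For every $\phi$, generous fair use maximizes $X_2$, high-quality AI content, $U$, $s$ and welfare.*

*(ii) If $X_1\ge1-\delta/\lambda$, then $(f,\phi)=(0,1)$ maximizes welfare. When $c_A\le(\beta-\delta)\lambda X_1$, this condition is also necessary.*

Part (i) removes uniformity from YZ's Proposition 7 and proves the consumer-surplus claim that they observe numerically. Part (ii) gives a sharp bound in place of "$X_1$ sufficiently large" in the welfare statement of their Corollary 2.

### 5.2. Copyright Policy with Finite Data

From now on, $0\le Q_0<\infty$.

#### 5.2.1. AI Development and Creator Income

**Proposition 2.** *(i) The highest model quality over all royalties and equilibria is $g(S(f^X))$. It is attained at*
$$f^X=\max\{f\ge0: fS(f)\le R(S(f))\}.$$

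*(ii) If $X_1\le X_H$ and $X_G>X_A$, small royalties raise both $X_2$ and $U$.*

A regulator focused on AI development should therefore set the highest royalty at which the entire stock sells. Part (ii) shows that the model-quality and income conclusions of Proposition 1 fail at every finite stock, provided AI has users and human creation survives.

#### 5.2.2. Social Welfare and Consumer Surplus

Usage fees and royalties cancel in $U$. Moving a creator of skill $x$ from human creation to an AI model of quality $X$ thus changes $J_\theta$ by
$$\psi(x,X)=\theta\delta+\rho\lambda X+\gamma x,\qquad \rho=1-a+\theta a,\quad \gamma=(1-\theta)B-\lambda. \tag{3}$$
For the indifferent creator $x=t(X)$, this change does not depend on $\theta$. Per unit of training data, it equals
$$e(X):=\frac{\psi(t(X),X)}{t(X)}=\frac{B(\delta+\lambda X)}{\delta+a\lambda X}-\lambda ,$$
which is strictly increasing in $X$. A negative value means that the marginal AI user should, socially, be creating without AI.

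Let $e_1=e(X_1)$ and $e_2=e(X_G)$, and define
$$\Gamma^u=m\,t(X_G)\Big(\rho+\frac{ae_2}{B}\Big)-e_1-\frac{e_2S_G}{h_G^2},\qquad \Gamma^s=\rho m-e_1,$$
$$\Gamma=\begin{cases}\Gamma^u & \text{if } X_G<X_H,\\ \min(\Gamma^u,\Gamma^s) & \text{if } X_G=X_H,\\ \Gamma^s & \text{if } X_G>X_H.\end{cases}$$

**Proposition 3 (Main result).** *Let $F$ be uniform and $X_N\le X_1\le X_H$. For every finite $Q_0$, every learning curve and every $\theta\ge0$, generous fair use is optimal for $J_\theta$ if and only if $\Gamma\le0$. If $\Gamma>0$, small royalties raise $J_\theta$.*

The first term of $\Gamma^u$ is the value of one more unit of data, including the adoption it induces. The second is the Period-1 cost of producing that unit. The third is the adoption lost because the royalty is paid on the whole stock and passed on to users. When $X_G>X_H$, everyone strictly prefers AI in Period 2, so both adoption effects disappear.

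Since $\Gamma$ increases in $\theta$, generous fair use maximizes consumer surplus whenever it maximizes welfare. The test compares generous fair use with every royalty, including those that cause rationing or stop training.

The next result treats an initial model that has already displaced human creation, the case behind YZ's Proposition 10.

**Proposition 4.** *Let $X_1\ge X_N$ and $X_1>X_H$. Put $\tau_0=a\lambda(X_1-X_H)$ and $e_0=\psi(1,X_1)$.*

*(i) Generous fair use is optimal for $X_2$ if and only if $am\le\tau_0$.*

*(ii) Suppose that $e_0\ge0$, or that $Qg'(Q)$ is nondecreasing on $[0,Q_0]$ (as it is when $Q_0=0$). Then generous fair use is optimal for $J_\theta$ if and only if $am\le\tau_0$ or $\rho m\le e_0$.*

#### 5.2.3. Interaction with AI-Copyrightability

**Corollary 1.** *Under the hypotheses of Proposition 3, let*
$$\bar\phi=\frac{\beta-\delta}{\beta(1-\delta)}<1 .$$
*If $\phi\ge\bar\phi$, then for every finite $Q_0$, every $M$ and every $g$, small royalties simultaneously raise $s$, $U$, welfare and $X_2$. If $\phi<\bar\phi$, then for every $M$ there are $Q_0$ and $k$ for which generous fair use maximizes welfare under the YZ learning curve.*

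In this range, the corollary proves YZ's numerical finding that generous fair use is preferred only under weak AI-copyrightability. It also shows that the finding does not depend on data being scarce.

#### 5.2.4. Impact of Data Availability

We next ask whether the welfare conclusion of Proposition 1 holds for large finite stocks. The answer covers all parameter values and all $F$ allowed by Assumption 1. Consider the condition
$$\hat X<1,\qquad X_1\le X_H,\qquad\text{and}\qquad \big[\,X_1\le X_A\ \text{ or }\ e_1\le0\,\big]. \tag{C}$$

**Proposition 5.** *If (C) fails, there is a finite $\bar Q$ such that generous fair use maximizes welfare for all $Q_0\ge\bar Q$. If (C) holds, small royalties raise welfare at every finite $Q_0$ with $X_G>\hat X$, and hence at all sufficiently large $Q_0$.*

Under (C), a small usage fee deters no one in Period 2, while the royalty encourages human creation that is socially worthwhile. The gain tends to zero as $Q_0\to\infty$, but it is positive at every large finite stock.

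Proposition 5 suggests a single threshold in $Q_0$ above which generous fair use is optimal. Even when (C) fails, this can be false.

**Example 1.** Take the YZ baseline: uniform skills, $c_H=0.3$, $c_A=0.05$, $\lambda=\beta=\phi=0.6$, $X_1=0.4$ and $k=5$. Then $X_N\approx0.2315$, $X_H\approx0.9537$, $h_G\approx0.7377$, $e_1\approx0.0642$ and $\bar\phi=7/9$.

At their market size $M=2$, generous fair use maximizes welfare if and only if $Q_0\ge\bar Q\approx0.577$. At $M=1.5$, Proposition 3 with $\theta=1$ gives the following.

| $Q_0$ | $0$ | $0.28$ | $0.40$ | $0.60$ |
|---|---|---|---|---|
| $X_G$ | $0.8080$ | $0.9527$ | $0.9740$ | $0.9904$ |
| $\Gamma$ | $0.781$ | $-0.021$ | $0.053$ | $-0.021$ |
| Generous fair use optimal? | no | yes | no | yes |

The middle reversal occurs because additional data saturate the Period-2 market, which removes the royalty's adoption cost.

Finally, Proposition 3 cannot be extended to all parameter values by any test that uses only the behavior of $g$ near $S_G$.

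**Example 2.** Take uniform skills, $\beta=\lambda=0.6$, $c_H=0.54$, $c_A=0.4$, $\phi=1$, $X_1=Q_0=0$ and $M=12$. Here $S_G=0.095$. There are two learning curves that coincide on $[0,0.1]$ such that generous fair use maximizes welfare under one but not under the other.

## 6. Concluding Remarks

Data abundance alone does not determine the right fair use standard. What matters is the value of new data, the social cost of drawing a creator away from AI, and the adoption lost through higher prices. Proposition 3 shows that, over a range containing the YZ baseline, these three marginal quantities settle the global policy question.

At a given finite stock, we have no closed-form welfare test when $X_1<X_N$, or when $X_1>X_H$ and both alternatives in Proposition 4(ii) fail. In those regions, Lemma 1 still describes all equilibria through (2), and Proposition 5 settles large stocks. We also leave open the size of the welfare-maximizing royalty when it is positive.

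## Appendix. Proofs

Throughout, $\Delta$ denotes the change from generous fair use to a given equilibrium, and $\eta=S(\tau)-S_G\ge0$. We use two facts repeatedly. Since $Q\le S(\tau)$ and $g$ is concave,
$$M\lambda(X_2-X_G)\le m\eta. \tag{4}$$
Since $\theta\delta+\rho\lambda X\ge0$, the ratio $\psi(x,X)/x$ is nonincreasing in $x$ and is at least $\gamma$.

### Proof of Lemma 1

The pair $(Q,Y)=(0,X_1)$ is feasible in (1). By compactness, an optimum $(Q^*,Y^*)$ exists with $Y^*\ge X_1$. If profit were positive, $Y$ could be raised, so profit is zero. For $f=0$, the optimum is $(S,g(S))$, as claimed.

Let $f>0$. We claim that $Y^*\ge y(Q^*)$, with equality if $Q^*<S$. If $Q^*=0$, then $Y^*=X_1=y(0)$.

If $Q^*>0$, then $D(Y^*)>0$. With $r=f/(Ma\lambda D(Y^*))$, zero profit gives $Y^*=g(Q^*)-rQ^*$. The point $Q^*$ maximizes $g(Q)-rQ$ on $[0,S]$, because otherwise another purchase would earn positive profit at $Y^*$ and permit a higher $Y$. Hence $g'(Q^*)\ge r$, with equality if $Q^*<S$. This proves the claim.

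The claim implies $fQ^*\le R(Q^*)$. Conversely, suppose $Q\le S$ and $fQ\le R(Q)$. Then some $Y\ge y(Q)$ is feasible, so $Y^*\ge y(Q)$. Either $Q^*=S$ or $y(Q^*)=Y^*\ge y(Q)$. In both cases $Q^*\ge Q$. ∎

### Proof of Lemma 2

The function $\tau S(\tau)$ is continuous and nondecreasing, and so takes every value from $0$ to $fS(f)$ on $[0,f]$. Let $T(\tau)$ be the least $\tau'$ with $\tau'S(\tau')=fQ^*(S(\tau))$. By Lemma 1, $T$ is a nondecreasing self-map of $[0,f]$. By Tarski's theorem, every such map has a fixed point. A fixed point is an equilibrium.

Now let $X_G>X_A$ and $S_G>0$. Fix $Y'$ strictly between $\max\{X_A,y(S_G)\}$ and $X_G$. For small $f$, every $S\in[S_G,S(f)]$ satisfies $y(S)\le Y'$ and
$$R(S)\ge Ma\lambda D(Y')(X_G-Y')\ge fS .$$
The company therefore buys the entire stock, and (2) forces $\tau=f$. Also $Y\ge Y'$, so $p=fS/(MD(Y))\to0$.

If $S_G=0$, then $X_1>X_A$. Taking $Y=y(S)$ gives $R(S)\ge Ma\lambda D(X_1)Sg'(S)\ge fS$ at $S=S(f)$ for small $f$. Thus $\tau=f$ is an equilibrium, and $p\to0$ because $D(Y)\ge D(X_1)>0$. ∎

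### Proof of Proposition 1

(i) The royalty does not affect Period 1. In Period 2, the outcome $(X_2,p)=(1,0)$ has the highest $X_2$, the largest set of AI users and the highest $x_A$ for each user. It therefore maximizes high-quality AI content.

A user who would otherwise create without AI delivers consumer surplus $(1-a)[\lambda+(1-\lambda)x]\ge(1-\beta)x$. A user who would otherwise be inactive delivers a nonnegative amount. So $s$ is maximized.

Net of transfers, $U$ is sales income less creation costs. Under $(1,0)$, each creator maximizes exactly this quantity using the best possible model. So $U$ is maximized, and hence so is $s+U$.

(ii) By (i), take $f=0$. Raising $\phi$ enlarges the set of AI users in both periods. A previously inactive user adds $x_A-c_A\ge ax_A-c_A\ge0$ to welfare. A previously human creator adds $\delta+\lambda(X-x)$, which is nonnegative when $X\ge1-\delta/\lambda$. This proves sufficiency.

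For necessity, let $X_1<1-\delta/\lambda$ and $c_A\le(\beta-\delta)\lambda X_1$. For $a\in[\beta-\delta,\beta]$, we have $X_N\le X_1$ and $X_H\le1$. So everyone is active in Period 1 and everyone uses AI in Period 2.

On this interval, $t(X_1)$ increases continuously and strictly from a value below $1$ to $X_1+\delta/(\lambda\beta)$. Choose $a$ with
$$X_1+\delta/\lambda\le t(X_1)<\min\{1,\ X_1+\delta/(\lambda\beta)\}.$$
Relative to $\phi=1$, this returns a positive mass of creators with $x>X_1+\delta/\lambda$ to human creation in Period 1. Welfare rises strictly. ∎

### Proof of Proposition 2

(i) The set defining $f^X$ is closed and contains $0$. It is bounded because $S(f)>0$ for large $f$ and $R(S)\le Ma\lambda Sg'(0)$. By Lemma 1, the royalty $f^X$ supports an equilibrium with $Q=S(f^X)$.

Take any equilibrium with $Q>S_G$. Since $Q\le S(\tau)$, there is $f'\le\tau\le f$ with $S(f')=Q$. Then $f'Q\le fQ\le R(Q)$. Hence $f'\le f^X$ and $Q\le S(f^X)$.

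(ii) Here $0<h_G\le1$. By Assumption 1, $\eta/f$ is bounded above and away from zero as $f\to0$. In particular, $X_2>X_G$.

Period-1 human creators can keep their choices, and no other Period-1 payoff falls. So Period-1 income plus royalties on pre-existing data rises by at least $fS_G$. Period-2 income is convex in $Y$ with derivative $Ma\lambda D(Y)$. Using $Y=X_2-fS/(Ma\lambda D(Y))$ and $D(Y)\to D(X_G)$, we obtain
$$\Delta U\ge fS_G+Ma\lambda D(X_G)(Y-X_G)=amD(X_G)\,\eta+o(f).$$
This is positive for small $f$. ∎

### Proof of Proposition 3

Because $Y\ge X_1\ge X_N$, all creators are active in both periods. We have $h_G=t(X_1)\le1$ and $h:=h(\tau)=Bh_G/(B+\tau)$. Put $u=h_G-h$. Then
$$\tau=\frac{Bu}{h},\qquad \eta=\frac{h_G^2-h^2}{2},\qquad \frac{h_Gu}{2}\le\eta\le h_Gu. \tag{5}$$

Let $S=S(\tau)$, $d=D(Y)=\min\{1,t(Y)\}$ and $d_G=D(X_G)$. Both $d$ and $d_G$ are at least $h_G$. By (3),
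$$\Delta J_\theta=-\int_h^{h_G}\psi(x,X_1)\,dx+M\rho\lambda(X_2-X_G)\,d+M\int_{d_G}^{d}\psi(x,X_G)\,dx. \tag{6}$$

Let $\varepsilon=\psi(d_G,X_G)/d_G$. If $X_G\le X_H$, then $\varepsilon=e_2$. Otherwise $\varepsilon\ge\psi(1,X_H)=e(X_H)$. In both cases $\varepsilon\ge e_1$. The monotonicity of $\psi/x$ and (4) give, whichever of $d$ and $d_G$ is larger,
$$\Delta J_\theta\le-e_1\eta+\rho m\eta d+\tfrac12M\varepsilon\,(d^2-d_G^2). \tag{7}$$

Zero profit and (2) give $p=\tau S/(Md)$. Therefore
$$M[t(Y)-t(X_G)]=\frac{Ma\lambda(X_2-X_G)}{B}-\frac{Su}{hd}\le\frac{am\eta}{B}-\frac{Su}{hd}. \tag{8}$$
Define $\xi=am/B-S_G/(d_Gh_G^2)$. When $X_G\le X_H$, we can write
$$\Gamma^u=\rho md_G+e_2d_G\xi-e_1 .$$

**Step 1: If $\Gamma>0$, small royalties raise $J_\theta$.** Lemma 2 applies because $X_G\ge X_N>X_A$. In its equilibrium, $X_2=g(S)$, $d\to d_G$ and $u/h=\eta/h_G^2+o(\eta)$. So (8) yields $M[t(Y)-t(X_G)]=\xi\eta+o(\eta)$. By (6), $\Delta J_\theta/\eta$ converges to:

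- $\Gamma^u$, if $X_G<X_H$;
- $\Gamma^s$, if $X_G>X_H$;
- $\Gamma^s+e_2\min(\xi,0)$, which equals $\Gamma^s$ or $\Gamma^u$, if $X_G=X_H$.

In each case the limit is positive.

For the converse, assume $\Gamma\le0$ and fix any equilibrium. We show that $\Delta J_\theta\le0$.

**Step 2: $X_G\ge X_H$ and $\Gamma^s\le0$.** Here $\varepsilon\ge e_1\ge\rho m>0$ and $d\le1=d_G$. So (7) gives $\Delta J_\theta\le\Gamma^s\eta\le0$.

In the remaining steps, $X_G\le X_H$ and $\Gamma^u\le0$. Thus $t(X_G)=d_G$ and $\varepsilon=e_2$.

**Step 3: $e_2>0$.** Suppose that $e_2\le0$, so that $e_1\le0$ as well. Since $e_2\ge\gamma$,
$$\rho+\frac{ae_2}{B}\ge\rho+\frac{a\gamma}{B}=\frac{\beta-a}{B}\ge0 .$$
All three terms of $\Gamma^u$ are then nonnegative. If $\phi<1$, the first is positive. If $\phi=1$, then $B=\lambda\beta$, which makes $e_1<0$, so the second is positive. Either way $\Gamma^u>0$, a contradiction.

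**Step 4: Adoption does not rise ($d\le d_G$).** Use $d\le t(Y)$ in (8) and multiply by $(d+d_G)/2$, which lies in $[d,d_G]$. Since $u/h\ge\eta/h_G^2$ by (5),
$$\tfrac12M(d^2-d_G^2)\le\frac{am\eta d_G}{B}-\frac{Su}{h}\le d_G\xi\eta .$$
By (7) and Step 3, $\Delta J_\theta\le\Gamma^u\eta\le0$.

**Step 5: Adoption rises ($z:=d-d_G>0$).** Now $h_G\le d_G<1$, so $S_G>0$. The function $t\circ g$ is positive and concave, and hence $d\le t(g(S))\le d_GS/S_G$. Together with $u/h\ge\eta/h_G^2$, this gives
$$Z:=\frac{Su}{hd}-\frac{S_G\eta}{d_Gh_G^2}\ge0 .$$
Inequality (8) becomes $Mz\le\xi\eta-Z$. In particular, $\xi>0$.

From $\Gamma^u\le0$ and $e_1\le e_2$, we get $0<\rho m\le e_2(1/d_G-\xi)$. Thus $\xi<1/d_G$. Using $M\ge1$ and (5),
$$z\le Mz\le\xi\eta\le\eta/d_G\le u. \tag{9}$$

Substituting $d=d_G+z$ in (7) gives
$$\Delta J_\theta\le\Gamma^u\eta-e_2d_GZ+\rho m\eta z+\tfrac12Me_2z^2. \tag{10}$$
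By (9), the last two terms sum to at most
$$e_2\eta^2\Big[\xi\Big(\frac1{d_G}-\xi\Big)+\frac{\xi^2}{2}\Big]\le\frac{e_2\eta^2}{2d_G^2}\le\frac{e_2u^2}{2}.$$

Also by (9), $hd/d_G\le(h_G-u)(1+u/h_G)\le h_G$. Applying (5) twice,
$$d_GZ\ge\frac{Su}{h_G}-\frac{S_Gu}{h_G}=\frac{\eta u}{h_G}\ge\frac{u^2}{2}.$$
The last three terms of (10) therefore have a nonpositive sum, and $\Delta J_\theta\le\Gamma^u\eta\le0$. ∎

### Proof of Proposition 4

Here $S_G=Q_0$, and $D(Y)=1$ for all $Y\ge X_1$. So $R(Q)=Ma\lambda Qg'(Q)$. Also $\eta>0$ if and only if $\tau>\tau_0$. Since $\psi(x,X_1)\ge e_0x$ on $[0,1]$,
$$\Delta J_\theta\le-e_0\eta+M\rho\lambda(X_2-X_G)\le(\rho m-e_0)\eta. \tag{11}$$
Thus $\rho m\le e_0$ implies that generous fair use is optimal for $J_\theta$.

Suppose $am>\tau_0$. For $f$ slightly above $\tau_0$, we have $f\le Ma\lambda g'(S(f))$, so there is an equilibrium in which the entire stock sells. In it, $X_2>X_G$ and $\Delta J_\theta=(\rho m-e_0)\eta+o(\eta)$. This proves both "only if" statements.

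Suppose $am\le\tau_0$. A purchase $Q>Q_0$ would require $f\ge\tau>\tau_0\ge am>Ma\lambda g'(Q)$, contradicting Lemma 1. Hence $Q\le Q_0$ and $X_2\le X_G$, which proves (i).

If $e_0\ge0$, the first inequality in (11) gives $\Delta J_\theta\le0$. If instead $Qg'(Q)$ is nondecreasing on $[0,Q_0]$, then
$$\tau S(\tau)=fQ\le R(Q)\le amQ_0\le\tau_0Q_0 .$$
This forces $\eta=0$, and again $\Delta J_\theta\le0$. ∎

### Proof of Corollary 1

We have $e(X_H)=\delta+\lambda X_H-\lambda=[\beta-\delta-a(1-\delta)]/a$. So $\phi\ge\bar\phi$ if and only if $e(X_H)\le0$.

Let $\phi\ge\bar\phi$. Then $e_1\le0$, so $\Gamma^s>0$. If $X_G\le X_H$, then also $e_2\le0$, and the argument of Step 3 gives $\Gamma^u>0$. Hence $\Gamma>0$ for every $\theta$. Proposition 3 covers $s$ and welfare, and Proposition 2(ii) covers $U$ and $X_2$.

Let $\phi<\bar\phi$. If $X_1=X_H$, then $e_1>0$, and $\Gamma=\Gamma^s<0$ for large $Q_0$.

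If $X_1<X_H$, note that $e(\min\{1,X_H\})>0$. Indeed, when $X_H>1$ we have $e(1)t(1)=\delta+\lambda(1-t(1))>0$. Choose $X^*\in(X_1,\min\{1,X_H\})$ with $e(X^*)>0$. Let $Q_0\to\infty$ and set $k=S_G^{-1}\log[(1-X_1)/(1-X^*)]$, so that $X_G=X^*$. Then $m\to0$ and $\Gamma=\Gamma^u\to-\infty$. ∎

### Proof of Proposition 5

Write $w=J_1$, and let $\Delta w_i$ be its change in Period $i$.

**Suppose (C) holds and $X_G>\hat X$.** For small $f$, everyone uses AI in Period 2, so $\Delta w_2=m\eta+o(\eta)$. If $X_1\le X_A$, the new human creators were inactive and have $x$ near $c_H/\beta>c_H$, so $\Delta w_1>0$. Otherwise they were AI users, and $\Delta w_1=-e_1\eta+o(\eta)$ with $e_1\le0$. In both cases $\Delta w>0$ for small $f$.

**Bounds for large $Q_0$.** The following bounds hold in every equilibrium, with constants independent of $f$ and $Q_0$. By (1) and (2),
$$\tau Q_0\le fQ\le Ma\lambda. \tag{12}$$

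A royalty changes Period-1 behavior only by moving creators into human creation. Since $h$ is Lipschitz and the density is bounded, their mass is at most $L\tau$ for a constant $L$. Hence $\eta\le L\tau$ and $\Delta w_1\le2L\tau$.

Zero profit gives $p\ge\tau Q_0/M$. Also $g'(Q_0)\to0$ as $Q_0\to\infty$. For large $Q_0$, therefore,
$$Y\le X_G+L\tau g'(Q_0)-\frac{\tau Q_0}{Ma\lambda}\le X_G-\frac{\tau Q_0}{2Ma\lambda}. \tag{13}$$
So the set of Period-2 AI users weakly shrinks.

Take $Q_0$ large enough that $X_G\ge\max\{1/2,\ 1-\delta/(2\lambda)\}$. Evaluated at quality $X_G$, a lost user who turns to human creation lowers welfare by $\delta+\lambda(X_G-x)\ge\delta/2$. One who becomes inactive lowers it by $x_A-c_A\ge(1-a)x_A\ge(1-a)\lambda/2$. Let $\kappa>0$ be the smaller of these two bounds. By (4),
$$\Delta w\le\Delta w_1+m\eta-M\kappa\,[D(X_G)-D(Y)]. \tag{14}$$
By (12), the right side is at most a constant times $1/Q_0$. Any gain from a royalty therefore vanishes as $Q_0\to\infty$.

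**Suppose (C) fails.** At least one of the following four cases holds.

*Case 1: $X_A\ge1$.* AI is never used. For $f>0$ we have $Q=0$, and hence $\tau=0$ once $Q_0>0$. So $\Delta w=0$.

*Case 2: $X_A<1\le\hat X$.* On $(X_A,\hat X)$, at least one of $\ell$ and $t$ lies in $(0,1)$. So $D$ increases there at a rate bounded below by a positive constant. For large $Q_0$, we have $X_G-X_A\ge(1-X_A)/2$ and $0\le X_G-Y\le1$. Hence $D(X_G)-D(Y)\ge c\,(X_G-Y)$ for a constant $c>0$. By (13) and (14),
$$\Delta w\le\tau\Big[2L+mL-\frac{\kappa cQ_0}{2a\lambda}\Big]\le0$$
for large $Q_0$.

*Case 3: $X_1>X_H$.* Here $h_G>1$. By (12), $h(\tau)\ge1$ for large $Q_0$. So $\eta=\Delta w_1=0$, and (14) gives $\Delta w\le0$.

*Case 4: $X_A<X_1\le X_H$ and $e_1>0$.* By (12), for large $Q_0$ all new human creators were AI users. Thus $\Delta w_1\le-e_1\eta$, and (14) gives $\Delta w\le(m-e_1)\eta$. This is nonpositive for large $Q_0$, because $m\to0$. ∎

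### Verification of Example 1

Here $S_G=Q_0+(1-h_G^2)/2$ and $m=3M(1-X_G)$. The table follows by substitution.

Let $M=2$ and $\theta=1$, and first consider $X_G\le X_H$. The first term of $\Gamma^u$ is the product of a decreasing and an increasing affine function of $X_G$, so it is concave in $X_G$. It exceeds $1.2$ at $Q_0=0$ and $0.32$ at $X_G=X_H$. The subtracted terms increase in $Q_0$ and total less than $0.28$ at $X_G=X_H$. Hence $\Gamma^u>0$ on this range.

For $X_G\ge X_H$, we have $\Gamma^s=3.6e^{-5S_G}-e_1$, which is positive at $X_G=X_H$. It is nonpositive exactly when
$$Q_0\ge\tfrac15\log(3.6/e_1)-\tfrac12(1-h_G^2)\approx0.577 .$$
∎

### Verification of Example 2

Here $X_A=23/45>1/2$ and $h_G=0.9$.

First take $g(Q)=1-e^{-5Q}$. Then $X_G<0.38$, so AI is never used under generous fair use. At $\tau=f=0.48$, we have $h=1/2$, $S=3/8$, $g(S)>0.846$ and $y(S)<0.56$. Since $D(0.75)=11/24$,
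$$R(S)\ge4.32\cdot\tfrac{11}{24}\cdot0.096>0.18=fS .$$
By Lemma 1, selling the entire stock is an equilibrium.

Period-1 welfare rises by $\int_{0.5}^{0.9}(x-0.54)\,dx=0.064$. In Period 2, each AI user adds either $x_A-c_A\ge0$ or $\delta+\lambda(X_2-x)>0.04$. So generous fair use is not optimal.

Now note that $g(0.1)<0.4$. We can therefore continue $g$ beyond $0.1$ to a curve $\tilde g$ that satisfies Assumption 2 and has $\tilde g(1/2)<1/2$. The stock never exceeds $1/2$, so under $\tilde g$ AI is never used. Every $f>0$ then gives $Q=\tau=0$, and generous fair use is optimal. ∎
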